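\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\opp}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\coit}{\operatorname{\mathsf{coit}}}
\newcommand{\mS}{{\mu\Sigma}}
\newcommand{\Sigmas}{\Sigma^{\star}}
\newcommand{\brks}[1]{\langle #1\rangle}
\renewcommand{\rho}{\varrho}

\title{A short proof of compositionality\\ for higher-order abstract GSOS}
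\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central theorem of higher-order abstract GSOS, due to Goncharov, Milius,
Schr\"oder, Tsampas and Urbat, states that behavioural equivalence of programs
is a congruence for every language given by a pointed higher-order GSOS law. Its
proof interprets the law in an arbitrary algebra and compares the result with
the operational model. We give a shorter proof that needs neither this
interpretation nor the comparison. We take the free algebra on behavioural
equivalence as the object of transition labels, after which the law enters the
argument through a single four-line calculation. The proof also removes a
hypothesis: no condition on the contravariant argument of the behaviour
bifunctor is required.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{abstract GSOS} framework of \citet{tp97}, the rules of a
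first-order language form a natural transformation that distributes a syntax
functor over a behaviour functor. The final coalgebra then carries an algebra
structure, and it follows at once that behavioural equivalence is a congruence.
\citet{gmstu23,gmstu26} extended the framework to higher-order languages.
There, syntax is an endofunctor $\Sigma$, behaviour is a bifunctor
$B\colon\C^\opp\times\C\to\C$ whose arguments stand for the labels and the
targets of transitions, and the rules form a \emph{higher-order GSOS law}
\[
  \rho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Sigmas(X+Y)).
\]
Such a law yields a transition system $\gamma\colon\mS\to B(\mS,\mS)$ on the
initial algebra of programs. The main theorem of that work says that behavioural
equivalence for $\gamma$ is again a congruence, provided that $\C$ is regular,
$\Sigma$ preserves reflexive coequalizers, and $B$ preserves monomorphisms
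\citep[Thm.~4.14]{gmstu26}.

The first-order argument is not available here, since final bialgebras need not
exist. The published proof instead forms the quotient $q\colon\mS\to Q$ by the
congruence that behavioural equivalence generates, and shows that $Q$ carries a
transition system. To do so, it constructs a morphism
$a^\clubsuit\colon\mS\to B(A,A)$ for every algebra $(A,a)$, relates
$a^\clubsuit$ to $\gamma$ by two separate verifications, and cancels the
monomorphism $B(q,\id)$ to obtain a structure $Q\to B(Q,Q)$
\citep[Lemmas~4.6, 4.16 and~4.18]{gmstu26}. This structure is more than the
theorem needs: a coalgebra $Q\to B(\mS,Q)$ is enough.

\paragraph{Contributions}
We construct the latter coalgebra directly. Let $E$ be behavioural equivalence,
and let $r_1,r_2\colon\Sigmas E\to\mS$ be the algebra morphisms extending its
projections. We leave the labels unquotiented and pull them back along $r_1$ and
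$r_2$, which gives two morphisms
\[
  B(r_i,q)\cdot\gamma\cdot r_i\colon\ \Sigmas E\to B(\Sigmas E,Q)
  \qquad(i=1,2).
\]
One calculation shows that they obey the same recursion
(Lemma~\ref{lem:recursion}), and initiality and freeness then show that they are
equal. The change of labels can be undone because $r_1$ and $r_2$ have a common
section. Since every functor preserves sections, this step needs no hypothesis
on $B$. We therefore obtain the full theorem under a weaker assumption: only the
endofunctor $B(\mS,-)$ has to preserve monomorphisms (Theorem~\ref{th:main}).

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the framework.
Section~\ref{sec:cl} explains the idea on combinatory logic; nothing later
depends on it. Section~\ref{sec:comp} contains the theorem and its complete
proof, and Section~\ref{sec:concl} concludes.

\paragraph{Related work}
The closest work is the proof of \citet{gmstu23,gmstu26}. From it we keep the
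quotient $Q$, the use of regularity, and the final appeal to coinduction, that
is, steps (1), (2) and (4) of our proof. Lemma~\ref{lem:recursion} and step (3)
replace the three lemmas cited above. The overall plan is a form of coinduction
up to congruence \citep[cf.][]{sangiorgi98}, with bisimulations expressed
through quotients as in \citet{am89}.

Asking that related programs send related arguments to related results is the
defining idea of \emph{logical relations} \citep[see e.g.][]{statman85}, and the
passage from equal to related arguments is also central to the method of
\citet{howe96}. Both techniques have been developed for higher-order abstract
GSOS: logical relations by \citet{gmtu24}, and Howe's method by
\citet{utgms23} and \citet{urbat26}. These theories reach further than the
present note, for instance to weak similarity, and they rest on liftings of the
syntax and behaviour functors to relations or fibrations. In our proof the
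logical relation is a single equation between morphisms of $\C$, and nothing is
lifted.

More recently, \citet{gptuv26} have built compositional denotational models from
locally final coalgebras. They treat relatively flat laws and show that
denotational equivalence implies behavioural equivalence. \citet{jugtf26} have
reproved the first-order congruence theorem in order to isolate the instances of
naturality on which it depends.

\section{Preliminaries}\label{sec:prelim}

\subsection{Category theory}

Composition is written $g\cdot f$. We use $\brks{f,g}$ for pairing, $\fst$ for
the first projection, $[f,g]$ for copairing, and $\inl$ for the first injection.

\paragraph{Regular categories}
The \emph{kernel pair} of a morphism $k$ is the pullback $p_1,p_2$ of $k$ along
itself. A finitely complete category is \emph{regular} if kernel pairs have
coequalizers and regular epimorphisms are stable under pullback. We need one
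standard fact about such categories \citep[Sec.~2.1]{borceux94}: every morphism
factorizes as $k=m\cdot e$, where $e$ is the coequalizer of the kernel pair of
$k$ and $m$ is monic. A coequalizer of $r_1,r_2$ is \emph{reflexive} if
$r_1\cdot d=\id=r_2\cdot d$ for some $d$.

\paragraph{Algebras}
An \emph{algebra} for an endofunctor $\Sigma$ is a pair $(A,a)$ with
$a\colon\Sigma A\to A$, and an \emph{algebra morphism} $f\colon(A,a)\to(A',a')$
satisfies $f\cdot a=a'\cdot\Sigma f$. We write $(\mS,\iota)$ for the initial
algebra, and $(\Sigmas X,\iota_X)$ with unit $\eta\colon X\to\Sigmas X$ for the
free algebra on $X$. Thus each $h\colon X\to A$ into an algebra extends to a
unique algebra morphism $h^\star\colon\Sigmas X\to A$ with $h^\star\cdot\eta=h$.
By uniqueness, for every algebra morphism $f$ out of $A$ and every morphism $u$
into $X$,
\begin{equation}\label{eq:free}
  f\cdot h^\star=(f\cdot h)^\star
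  \qquad\text{and}\qquad
  h^\star\cdot\Sigmas u=(h\cdot u)^\star .
\end{equation}
A kernel pair $p_1,p_2\colon E\to\mS$ is a \emph{congruence} if $E$ has an
algebra structure for which $p_1$ and $p_2$ are algebra morphisms.

\paragraph{Coalgebras}
A \emph{coalgebra} for an endofunctor $F$ is a pair $(C,c)$ with
$c\colon C\to FC$, and a \emph{coalgebra morphism} $f\colon(C,c)\to(C',c')$
satisfies $c'\cdot f=Ff\cdot c$. The unique morphism from $(C,c)$ to a final
coalgebra is denoted by $\coit c$.

\subsection{Higher-order abstract GSOS}

The setting is that of \citet[Sec.~4.1]{gmstu26}.

\begin{assumptions}\label{asm}
Throughout, $\C$ is a finitely complete and finitely cocomplete category with a
distinguished object $V$. The functor $\Sigma=V+\Sigma'\colon\C\to\C$ has a free
algebra on every object, and hence an initial algebra $\mS=\Sigmas 0$. The
functor $B\colon\C^\opp\times\C\to\C$ is such that $B(\mS,-)$ has a final
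coalgebra $(Z,\zeta)$.
\end{assumptions}

A \emph{$V$-pointed object} is an object $X$ with a morphism $V\to X$, and a
\emph{pointed morphism} is one that commutes with these. Every algebra $(A,a)$
is pointed by $a\cdot\inl$, and every algebra morphism is then pointed.

\begin{definition}
A \emph{$V$-pointed higher-order GSOS law} of $\Sigma$ over $B$ assigns to each
$V$-pointed object $X$ and each object $Y$ a morphism
\[
  \rho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Sigmas(X+Y)),
\]
naturally in $Y$ and dinaturally in $X$. That is, for all $h\colon Y\to Y'$ and
all pointed $f\colon X\to X'$,
\begin{align}
  B(\id,\Sigmas(\id+h))\cdot\rho_{X,Y}
    &=\rho_{X,Y'}\cdot\Sigma(\id\times B(\id,h)), \label{eq:nat}\\
  B(f,\id)\cdot\rho_{X',Y}\cdot\Sigma(f\times\id)
    &=B(\id,\Sigmas(f+\id))\cdot\rho_{X,Y}\cdot\Sigma(\id\times B(f,\id)).
    \label{eq:dinat}
\end{align}
\end{definition}

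\begin{definition}
The \emph{operational model} of $\rho$ is the morphism
$\gamma\colon\mS\to B(\mS,\mS)$ defined by primitive recursion
\citep[Prop.~2.4.7]{jacobs16} as the unique solution of
\begin{equation}\label{eq:gamma}
  \gamma\cdot\iota
  =B(\id,[\id,\id]^\star)\cdot\rho_{\mS,\mS}\cdot\Sigma\brks{\id,\gamma}.
\end{equation}
We view $\gamma$ as a $B(\mS,-)$-coalgebra. \emph{Behavioural equivalence} is
the kernel pair $p_1,p_2\colon E\to\mS$ of $k=\coit\gamma\colon\mS\to Z$.
\end{definition}

In the notation of \citet{gmstu26}, $\gamma$ is $\iota^\clubsuit$.

\section{Combinatory logic}\label{sec:cl}

For motivation, take $\C=\Set$, $V=\emptyset$ and $B(X,Y)=Y+Y^X$, so that a
program either reduces or acts as a function on programs. The combinatory logic
of \citet[Sec.~3.1]{gmstu26} is of this type. Among its rules are
\[
  \frac{}{I\xrightarrow{t}t}
  \qquad\qquad
  \frac{s\to s'}{s\,t\to s'\,t}
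  \qquad\qquad
  \frac{s\xrightarrow{t}s'}{s\,t\to s'}\,.
\]
An element $u$ of $\Sigmas E$ is a context whose holes are filled with pairs of
equivalent programs. Choosing the left or the right member of every pair gives
two programs $u_1$ and $u_2$. Let $\approx$ be the least equivalence relation
with $u_1\approx u_2$ for all $u$. We want to show that $u_1$ and $u_2$ have the
same transitions modulo $\approx$.

Induction on $u$ gets stuck at an application $u=v\,w$. The third rule feeds
$w_1$ to $v_1$ and $w_2$ to $v_2$, whereas the induction hypothesis compares
$v_1$ and $v_2$ only on equal labels. So we let the labels range over
$\Sigmas E$ too, and claim:
\begin{quote}
Either $\gamma(u_1)$ and $\gamma(u_2)$ are programs and
$\gamma(u_1)\approx\gamma(u_2)$, or both are functions and
$\gamma(u_1)(w_1)\approx\gamma(u_2)(w_2)$ for all $w\in\Sigmas E$.
\end{quote}
Now the induction step goes through for every constructor, so the claim holds
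for all $u$ without holes. This in turn supplies the base case. If $u$ is a
single hole filled with a pair $(s,t)\in E$ of functions, then
\[
  \gamma(s)(w_1)\approx\gamma(s)(w_2)\approx\gamma(t)(w_2),
\]
first by the claim for $s$, and then because $(s,t)\in E$. The claim thus holds
for all $u$, and taking $w$ without holes gives what we wanted. Step (3) of the
proof below is this argument, stated for morphisms.

\section{Compositionality}\label{sec:comp}

\begin{theorem}[Compositionality]\label{th:main}
Under Assumptions~\ref{asm}, let $\rho$ be a $V$-pointed higher-order GSOS law
of $\Sigma$ over $B$. If $\C$ is regular, $\Sigma$ preserves reflexive
coequalizers, and $B(\mS,-)$ preserves monomorphisms, then behavioural
equivalence is a congruence.
\end{theorem}

\begin{remark}
Theorem~4.14 of \citet{gmstu26} is the same statement with the stronger
hypothesis that $B(e,m)$ is monic for every epimorphism $e$ and every
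monomorphism $m$. We use only the case $e=\id_\mS$.
\end{remark}

The only use of the law is in the following lemma. Its point is that the algebra
structure~\eqref{eq:alg} depends on $r$ only through the composite $q\cdot r$.

\begin{lemma}\label{lem:recursion}
Let $r\colon(X,x)\to(\mS,\iota)$ and $q\colon(\mS,\iota)\to(Q,a)$ be algebra
morphisms, and put
\[
  \varphi=B(r,q)\cdot\gamma\cdot r\colon\ X\to B(X,Q).
\]
Then $\brks{\id,\varphi}$ is an algebra morphism from $(X,x)$ to the algebra on
$X\times B(X,Q)$ with structure
\begin{equation}\label{eq:alg}
  \bigl\langle\, x\cdot\Sigma\fst,\ \
  B(\id,[q\cdot r,\id]^\star)\cdot\rho_{X,Q}\,\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
On the first component the required equation reads $x=x$. On the second, we
compute
\begin{align*}
  \varphi\cdot x
  &= B(r,q)\cdot\gamma\cdot\iota\cdot\Sigma r
    &&\text{$r$ is an algebra morphism}\\
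  &= B(r,[q,q]^\star)\cdot\rho_{\mS,\mS}\cdot\Sigma\brks{r,\gamma\cdot r}
    &&\text{by \eqref{eq:gamma}}\\
  &= B(r,[q,\id]^\star)\cdot\rho_{\mS,Q}\cdot
       \Sigma\brks{r,\,B(\id,q)\cdot\gamma\cdot r}
    &&\text{by \eqref{eq:nat} for $q$}\\
  &= B(\id,[q\cdot r,\id]^\star)\cdot\rho_{X,Q}\cdot\Sigma\brks{\id,\varphi}
    &&\text{by \eqref{eq:dinat} for $r$.}
\end{align*}
The last three lines also use, in this order, the instances
$q\cdot[\id,\id]^\star=[q,q]^\star$,
$[q,q]^\star=[q,\id]^\star\cdot\Sigmas(\id+q)$ and
$[q,\id]^\star\cdot\Sigmas(r+\id)=[q\cdot r,\id]^\star$ of \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r_i=p_i^\star\colon\Sigmas E\to\mS$ for $i=1,2$, and let
$d\colon\mS\to\Sigmas E$ be the unique algebra morphism. Then
$r_i\cdot\eta=p_i$, and $r_i\cdot d=\id$ by initiality.

\medskip\noindent
(1) \emph{The quotient.}
Let $q\colon\mS\to Q$ be the coequalizer of $r_1,r_2$. It is reflexive, so
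$\Sigma q$ is a coequalizer of $\Sigma r_1,\Sigma r_2$. Since
$q\cdot\iota\cdot\Sigma r_i=q\cdot r_i\cdot\iota_E$ is independent of $i$, there
is $a\colon\Sigma Q\to Q$ with $a\cdot\Sigma q=q\cdot\iota$. Thus $q$ is an
algebra morphism. Put
\[
  g=B(\id,q)\cdot\gamma\colon\ \mS\to B(\mS,Q).
\]

\noindent
(2) \emph{We have $g\cdot p_1=g\cdot p_2$.}
By regularity, $k=m\cdot e$ with $m$ monic and $e$ the coequalizer of $p_1,p_2$.
The morphism $B(\id,m)\cdot B(\id,e)\cdot\gamma\cdot p_i=\zeta\cdot k\cdot p_i$
is independent of $i$. Since $B(\id,m)$ is monic,
$B(\id,e)\cdot\gamma\cdot p_i$ is independent of $i$ as well. Moreover $q$
factorizes through $e$, because $q\cdot p_i=q\cdot r_i\cdot\eta$ is independent
of $i$. The claim follows.

\medskip\noindent
(3) \emph{We have $g\cdot r_1=g\cdot r_2$.}
Put $\varphi_i=B(r_i,q)\cdot\gamma\cdot r_i=B(r_i,\id)\cdot g\cdot r_i$. Since
$q\cdot r_1=q\cdot r_2$, Lemma~\ref{lem:recursion} shows that
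$\brks{\id,\varphi_1}$ and $\brks{\id,\varphi_2}$ are algebra morphisms from
$\Sigmas E$ to one and the same algebra. By initiality their composites with $d$
agree, so
\[
  B(r_1,\id)\cdot g=\varphi_1\cdot d=\varphi_2\cdot d=B(r_2,\id)\cdot g .
\]
Together with (2), this gives
\[
  \varphi_1\cdot\eta=B(r_1,\id)\cdot g\cdot p_1
  =B(r_2,\id)\cdot g\cdot p_2=\varphi_2\cdot\eta .
\]
The two algebra morphisms therefore agree on generators, so
$\varphi_1=\varphi_2$. The claim follows because
$B(d,\id)\cdot\varphi_i=B(r_i\cdot d,\id)\cdot g\cdot r_i=g\cdot r_i$.

\medskip\noindent
(4) \emph{Coinduction.}
By (3) there is $c\colon Q\to B(\mS,Q)$ with $c\cdot q=g$. This equation says
that $q$ is a coalgebra morphism from $(\mS,\gamma)$ to $(Q,c)$. Hence
$k=(\coit c)\cdot q$ by finality, and so $k\cdot r_1=k\cdot r_2$. The pullback
$E$ now yields $s\colon\Sigmas E\to E$ with $p_i\cdot s=r_i$. The algebra
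structure $s\cdot\iota_E\cdot\Sigma\eta\colon\Sigma E\to E$ makes $p_1$ and
$p_2$ algebra morphisms:
\[
  p_i\cdot s\cdot\iota_E\cdot\Sigma\eta
  =r_i\cdot\iota_E\cdot\Sigma\eta
  =\iota\cdot\Sigma(r_i\cdot\eta)
  =\iota\cdot\Sigma p_i . \qedhere
\]
\end{proof}

The next example shows that the weakened hypothesis admits new behaviour
bifunctors.

\begin{example}
Let $\C$ be the Grothendieck topos of nominal sets over a set $\mathbb{A}$ of
names \citep{pitts13}, and write $X_0\subseteq X$ for the nominal subset of
elements with empty support. The bifunctor
\[
  B(X,Y)=Y+Y^{X_0}
\]
describes programs that either reduce or act as functions on \emph{closed}
arguments. Each $B(X,-)$ preserves monomorphisms. It is also an accessible
endofunctor of a locally presentable category, and so has a final coalgebra
\citep{amm25}. Theorem~\ref{th:main} thus applies to every law over $B$ whose
syntax functor preserves reflexive coequalizers. However, $B$ violates the
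original hypothesis. Since $\mathbb{A}_0=\emptyset$, the epimorphism
$\mathbb{A}\to1$ induces the map $\id+{!}\colon Y+Y\to Y+1$, which is not monic
when $Y$ has two or more elements.
\end{example}

\section{Conclusions and future work}\label{sec:concl}

We have derived compositionality of higher-order abstract GSOS from one
recursion equation and the universal properties of $\mS$, $\Sigmas E$ and $Z$.
The proof uses naturality of the law only for the quotient $q$, and dinaturality
only for the split epimorphisms $r_1$ and $r_2$. The longer route of
\citet{gmstu26} retains a benefit of its own: under their stronger hypothesis it
equips the quotient with a higher-order bialgebra structure, which we do not
construct.

Regularity of $\C$ and preservation of monomorphisms by $B(\mS,-)$ now enter
only in step (2). Neither is needed in first-order abstract GSOS, and we leave
open whether they can be dropped in the higher-order case.

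\end{document}
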